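# THE NUMBER OF ANCESTORS OF A LONG RECOMBINING CHROMOSOME AND THE SIZE OF ITS ANCESTRAL GRAPH

Claude

*Autonomous unpublished manuscript*

Each locus of a recombining chromosome has its own most recent common ancestor, and at any time in the past the chromosome is spread over many ancestors. We count these ancestors in the standard coalescent with recombination when the scaled length $R$ of the chromosome is large. In equilibrium their number is $R/(\log R-\log\log R+c+o(1))$, with fluctuations of order at most $\sqrt R\log^2R$. This solves a problem of Wiuf and Hein. We also give a law of large numbers that holds uniformly in the sample size and in time. From it we find that the ancestral recombination graph of $n$ chromosomes, as generated by Hudson's algorithm, has $(1+o(1))(n+R^2\log\log R/\log^2R)$ events. Finally, the logarithmic extent and the amount of the material carried by a typical ancestor are shown to behave like the age of the most recent common ancestor and the size of a large critical branching population.

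**1. Introduction.** A stretch of DNA that never recombines, such as the mitochondrial genome, has a simple ancestry. Its present copies descend from one most recent common ancestor (MRCA), and in each earlier generation they have exactly one ancestor. Evans and Ralph [8] described how the age of this MRCA evolves in a large critical branching population. Nearly all of the genome of a sexual species does recombine, however. Different loci then have different MRCAs, and the ancestry of a chromosome never settles on a single line. Going back in time, recombination scatters it over many individuals, while common ancestry gathers the pieces together again.

Two basic questions arise. How many ancestors carry a piece of the chromosome? How many events occur before every locus has reached its MRCA? The first was posed by Wiuf and Hein [15]. The second asks for the number of steps in Hudson's algorithm [11], the standard exact method for simulating the ancestry of a genome. We answer both for long chromosomes. The answers are governed by critical branching, with the logarithm of distance along the chromosome in the role of time.

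We work with the coalescent with recombination [9, 11], written as a process of partitions.

DEFINITION 1.1. Fix a sample size $n\ge1$ and a length $R>0$. The process $(\Pi_t)_{t\ge0}$ takes values in the finite partitions of $\{1,\dots,n\}\times[0,R)$. It starts from the blocks $\{j\}\times[0,R)$ and evolves as follows.

(i) Each unordered pair of blocks merges at rate $1$.

(ii) Each block is cut at $x$ at rate $dx$. It is then replaced by its part with second coordinate less than $x$ and its part with second coordinate at least $x$. Empty parts are discarded.

A block is an *ancestor*, and the second coordinates of its points are its *loci*. A locus $x$ is *resolved* once $\{1,\dots,n\}\times\{x\}$ lies in one block, that is, once its MRCA has been reached.

In a population of $N$ chromosomes, a unit of time is $N$ generations, and $R$ is $N$ times the probability of a crossover per generation. The usual parameter $\rho$ equals $2R$.

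When $n=1$, the process returns to the one-block state in finite mean time. It therefore converges to a unique stationary distribution, which we call *equilibrium*. This distribution also describes the remote ancestry of any sample, because all loci are eventually resolved.

THEOREM 1.1. *Let $K$ be the number of ancestors in equilibrium. There are constants $C<\infty$ and $c\in\mathbb R$ such that the following hold.*

(a) *For $R\ge2$, $\operatorname{Var}K\le CR\log^4R$.*

(b) *As $R\to\infty$,*
$$\mathbb E[K]\,(\log\mathbb E[K]+c)=R+O(\log^5R).$$

(c) *As $R\to\infty$, $K\log R/R\to1$ in $L^2$, and*
$$R/K-\log R+\log\log R\to c\quad\text{in probability}.$$

Simulations led Wiuf and Hein to propose that $\mathbb E[K]$ behaves like a multiple of $R/\log R$, with a fitted factor of roughly $1.3$. Theorem 1.1 confirms the order and shows that the limiting factor is $1$. It also explains the discrepancy, since $\log R/(\log R-\log\log R)$ is still about $1.32$ at $R=10^4$. We do not identify $c$.

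The next result covers all samples, and all times by which the chromosome has been cut many times.

THEOREM 1.2. *Let $K_t$ be the number of blocks of $\Pi_t$. As $R(t\wedge1)\to\infty$,*
$$\frac{K_t}{R}\left(\frac1{nt}+\log\bigl(R(t\wedge1)\bigr)\right)\to1\quad\text{in }L^2,$$
*uniformly in $n\ge1$ and $t>0$.*

By uniformity we may let $n\to\infty$, which amounts to sampling the whole population. At any fixed time, one long chromosome thus has asymptotically as many ancestors as the entire population has.

Hudson's algorithm deletes each locus as soon as it is resolved, and it stops when nothing is left. Its *events* are the mergers of two nonempty blocks and the cuts that leave two nonempty blocks. They are the internal vertices of the ancestral recombination graph.

THEOREM 1.3. *Let $H$ be the number of events in Hudson's algorithm. As $R\to\infty$,*
$$\frac{H}{n+R^2\log\log R/\log^2R}\to1\quad\text{in }L^1,$$
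*uniformly in $n\ge2$.*

Our last result makes the connection with branching populations explicit. Write $|A|$ for the Lebesgue measure of an equilibrium block $A$.

THEOREM 1.4. *Let $A$ be chosen uniformly among the ancestors in equilibrium. As $R\to\infty$,*
$$\left(\frac{\log\operatorname{diam}A}{\log R},\ \frac{|A|}{\log R}\right)\Rightarrow(U,UG),$$
*where $U$ is uniform on $(0,1)$ and $G$ is an independent $\mathrm{Gamma}(2,1)$ variable.*

The limit is the joint law of the MRCA age and the size of a family in Feller's critical branching process, given that the family is alive one unit of time after its founding (compare [16]). Choosing instead the ancestor of a uniform locus biases the limit by $UG$, which has mean one. The first coordinate then has the $\mathrm{Beta}(2,1)$ law that appears in Corollary 1.1(e) of [8].

All four proofs start from an elementary identity. In equilibrium, if $k(\ell)$ is the mean number of ancestors of an interval of length $\ell$, then
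$$(1.1)\qquad \tfrac12\mathbb E[K(K-1)]=2\int_0^Rk(\ell)\,d\ell-Rk(R).$$
Replacing the left side by $k(R)^2/2$ and differentiating leads to $k(\log k+c)=R$. The work lies in justifying this replacement. Section 2 contains the identity and some local estimates, and Section 3 treats equilibrium. Section 4 gives a method that needs no stationarity in time, which is applied in Sections 5–7.

Several earlier works bear on these results. First, Derrida and Jung-Muller [6] studied the equilibrium through correlation functions, simulation and an approximation for the mean of $K$. The closest rigorous work is that of Lambert, Miró Pina and Schertzer [13]. They proved that the block containing an end of the chromosome has an exponential length on the scale $\log R$, and they described its geometry by a Poisson process. Such results concern blocks chosen in proportion to their length, and they leave open whether most ancestors carry far less. The same gap separates the theorems of Sawyer [14] and of Bramson and Griffeath [3] for the voter model. To our knowledge, the asymptotics of $K$ had not been proved.

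Second, Baird, Barton and Etheridge [1] approximated the descendants of one chromosome by a branching process, and found that the chance that some part of it survives decays like the reciprocal of the logarithm of time. The nonlinear equation used for comparison in Section 4 is theirs, up to scaling. Theorem 1.2 establishes the corresponding behavior in the coalescent, including times at which descendants interbreed. Ancestors in the pedigree, who need not pass on any DNA, behave very differently [4].

Last, the graph that also follows lineages without ancestral material has a mean size that is exponential in $R$ [7]. For Hudson's graph, heuristics and simulations have suggested roughly quadratic growth [2, 10, 12], but we know of no earlier asymptotic formula. The decorrelation of distant loci that we use in Lemma 6.1 is related to the results of [5].

**2. Local estimates and the balance equation.** Throughout, $R\ge2$ and $\|\cdot\|$ is the $L^2$ norm. The constant $C$ may change from line to line, but it does not depend on $n$, $R$ or $t$.

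The number of blocks is dominated by the chain that moves from $j$ to $j+1$ at rate $Rj$ and to $j-1$ at rate $j(j-1)/2$. The stationary law of that chain is $\mathrm{Poisson}(2R)$ conditioned to be positive. This domination justifies all the uses of Dynkin's formula below.

The *trace* of $\Pi_t$ on a set $B$ consists of the nonempty intersections of its blocks with $B$. The trace again follows rules (i) and (ii), a property that we call *consistency*. Let $N_t(B)$ be the number of blocks that meet $B$, and let $L_t(B,B')$ be the number that meet both $B$ and $B'$. A set of loci is identified with its product with $\{1,\dots,n\}$. For an integer $a$, the *cell* $a$ is the set $[a,a+1)\cap[0,R)$.

In equilibrium, two loci at distance $d$ separate at rate $d$ and rejoin at rate $1$, so they share a block with probability $1/(1+d)$. Boundaries between blocks appear at rate $R$, and each disappears at rate $1$. The mean number of boundaries is therefore $R$.

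LEMMA 2.1. (a) *Suppose that the loci of $B$ lie in one cell. For every initial partition and every integer $p\ge1$,*
$$\mathbb E[N_t(B)^p]\le C_p\min\{N_0(B),1+1/t\}^p.$$
*In equilibrium, $\mathbb E[e^{2N(B)}]\le C$.*

(b) *Suppose that an interval of length $d>0$ separates the loci of $B$ from those of $B'$. Then $L=L(B,B')$ increases only at mergers, by one, and at rate at most $N(B)N(B')$. Cuts lower it by one at rate at least $dL$. In particular,*
$$\mathbb E[L_t]\le e^{-dt}\,\mathbb E[L_0]+d^{-1}\sup_{r\le t}\mathbb E[N_r(B)N_r(B')].$$

(c) *Let $n=2$. Suppose that an interval $I$ of length $\ell$ is a union of $j$ intervals, on each of which the initial blocks containing $(1,x)$ and $(2,x)$ do not depend on $x$. Then $I$ contains an unresolved locus at time $t$ with probability at most $(j+2\ell t)e^{-t}$.*

PROOF. (a) The count $N$ increases at rate at most $N$ and decreases at rate $N(N-1)/2$. The drift of $N^p$ is thus at most $C_p-c_pN^{p+1}$ for some $c_p>0$. By Jensen's inequality, $f=\mathbb E[N^p]$ satisfies $f'\le C_p-c_pf^{1+1/p}$, which gives the first claim. The second follows from the Poisson domination.

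(b) At most one of the two parts of a cut block meets both sets. Neither does if the cut falls in the separating interval. A merger can increase $L$ only by joining a block that meets $B$ to one that meets $B'$.

(c) Let $J_t$ count the maximal intervals of unresolved loci in $I$ on which the two blocks are constant. Cuts increase $J$ at twice the length of the unresolved set, and that length has mean at most $\ell e^{-t}$. Mergers never increase $J$, and each interval is removed at rate $1$. Hence $\partial_t\mathbb E[J_t]\le2\ell e^{-t}-\mathbb E[J_t]$, and so $\mathbb E[J_t]\le(j+2\ell t)e^{-t}$. □

We will need to count only those ancestors that carry certain loci. A *marker set* is a nonempty stationary random set $X\subset\mathbb R$ that is independent of $\Pi$. We take $X=\mathbb R$ unless stated otherwise. The filtration $(\mathcal F_t)$ includes $X$ at time $0$.

For an interval $I$, the *plain count* $K_t(I)$ is the number of blocks with a locus in $I\cap X$. For $n\ge2$, the *reduced count*, also written $K_t(I)$, is the number with an unresolved locus in $I\cap X$. Both counts are increasing and subadditive in $I$.

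Start $\Pi$ as in Definition 1.1 or, if $n=1$, possibly in equilibrium. By consistency, the law of $K_t([x,x+\ell))$ depends on neither $x$ nor $R$. Put
$$K_t(\ell):=K_t([0,\ell)),\qquad k_t(\ell):=\mathbb E[K_t(\ell)],\qquad w_t(\ell):=\|K_t(\ell)\|,$$
and define
$$\mathcal Af(\ell):=2\int_0^\ell f(x)\,dx-\ell f(\ell).$$

LEMMA 2.2. *For either count and any marker set,*
$$(2.1)\qquad \mathcal Ak-\tfrac12w^2\le\partial_tk\le\mathcal Ak-\tfrac12(w^2-k),$$
$$(2.2)\qquad \partial_tw\le\mathcal Aw-\tfrac12w^2+\tfrac12\ell+\tfrac34w.$$
*For the plain count, the second inequality in (2.1) is an equality.*

PROOF. Write $K=K_t(\ell)$. Cutting a block at $x$ increases $K$ by one exactly when the block is counted in both $[0,x)$ and $[x,\ell)$. By inclusion–exclusion, the rate of increase is
$$S=\int_0^\ell\bigl(K_t([0,x))+K_t([x,\ell))-K\bigr)\,dx\le\ell K.$$
Thus $\mathbb E[S]=\mathcal Ak$, and the Cauchy–Schwarz inequality gives $\mathbb E[KS]\le w\,\mathcal Aw$.

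A merger changes $K$ only if both blocks are counted, which happens at rate $K(K-1)/2$. The plain count then falls by one, and the reduced count falls by one or two. It falls by two only if the two blocks have the same unresolved markers in $[0,\ell)$ and no third block has any of them. Each block lies in at most one such pair, so these mergers have rate at most $K/2$. This proves (2.1) and the case of equality.

Similarly, since $\mathbb E[K^3]\ge w^3$,
$$\partial_t(w^2)\le\mathbb E\bigl[(2K+1)S-\tfrac12(2K-1)K(K-1)\bigr]\le2w\,\mathcal Aw+\ell w-w^3+\tfrac32w^2.$$
Dividing by $2w>0$ gives (2.2). □

The case of equality yields (1.1). Also, $\mathcal Ak\le\ell k$ and (2.1) give $\partial_tk\le\frac12k(2\ell+1-k)$. For the initial state of Definition 1.1 it follows that
$$(2.3)\qquad k_t(\ell)\le2\ell+1+\min\{n,2/t\}.$$

**3. Proof of Theorem 1.1.** (a) Let $n=1$, start $\Pi$ in equilibrium, and put $T=6\log R$. Let $\varphi_t(\pi)$ be the mean number of blocks at time $t$ when the initial partition is $\pi$. The martingale $\varphi_{T-r}(\Pi_r)$ gives
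$$(3.1)\qquad \operatorname{Var}K=\operatorname{Var}\varphi_T(\Pi_0)+\int_0^T\mathbb E[\Gamma_t(\Pi_0)]\,dt.$$
Here $\Gamma_t(\pi)$ is the squared change in $\varphi_t$, integrated against the rates of the transitions out of $\pi$.

To bound the first term, run a process with two labels. Give the first label the partition $\Pi_0$, and put the second in one further block. If all loci are resolved at time $T$, then the traces on the two labels coincide. By Lemma 2.1(c), this fails with probability at most $(1+R+2RT)e^{-T}$. By Lemma 2.1(a) and subadditivity, both numbers of blocks have $L^4$ norm at most $CR$. Hence
$$\operatorname{Var}\varphi_T(\Pi_0)\le CR^2\bigl((1+R+2RT)e^{-T}\bigr)^{1/2}\le C.$$

We next bound the effect of one transition. Let $A$ and $B$ be two blocks of $\pi$, let $O$ be the union of the other blocks, and let $\pi'$ result from merging $A$ and $B$. The number of blocks at time $t$ is
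$$N_t(O\cup A)+N_t(O\cup B)-N_t(O)-J_t,$$
where $J_t$ counts the blocks that meet $A$ and $B$ but not $O$. The partitions $\pi$ and $\pi'$ have the same traces on each of $O\cup A$, $O\cup B$ and $O$. By consistency, the first three terms have the same means under both. Since $0\le J_t\le L_t(A,B)$,
$$(3.2)\qquad |\varphi_t(\pi)-\varphi_t(\pi')|\le\max\bigl\{\mathbb E_\pi[L_t(A,B)],\ \mathbb E_{\pi'}[L_t(A,B)]\bigr\}.$$

Write $a\sim A$ if cell $a$ meets $A$, and let $m(A)$ be the number of such cells. Put
$$\langle ab\rangle:=1+|a-b|,\qquad g_t(a,b):=e^{-|a-b|t/2}+\langle ab\rangle^{-1}.$$
The trace on the part of $A$ or $B$ in one cell starts from a single block. By Lemma 2.1(a), the right side of (3.2) is at most $Cm(A)$. By parts (a) and (b) together, it is also at most $C\sum_{a\sim A,\,b\sim B}g_t(a,b)$. Multiplying these bounds gives
$$(3.3)\qquad |\varphi_t(\pi)-\varphi_t(\pi')|^2\le C\,m(A)\sum_{a\sim A,\ b\sim B}g_t(a,b).$$

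A cut is the reverse of a merger, so (3.3) applies to cuts too. The cuts of a block whose left part meets cell $a$ and whose right part meets cell $b$ have total rate at most $\langle ab\rangle$. Let $L_a$, $L_{ab}$ and $L_{abe}$ count the blocks of $\Pi_0$ that meet all the indicated cells. Summing (3.3) over mergers and cuts, we obtain
$$(3.4)\qquad \Gamma_t(\Pi_0)\le C\sum_{a,b}g_t(a,b)\sum_e\bigl(L_{ae}L_b+\langle ab\rangle L_{abe}\bigr).$$

By stationarity and Lemma 2.1, $\mathbb E[L_{ab}]\le C/\langle ab\rangle$. The exponential moment in Lemma 2.1(a) gives $\mathbb E[L_aL_e;\,L_e>\log R]\le C/R$. Therefore
$$(3.5)\qquad \mathbb E[L_{ab}L_e]\le C\log R/\langle ab\rangle.$$

Now let $D$ be the largest distance among $a$, $b$ and $e$, and suppose that $D\ge2$. Cuts never increase $L_{abe}$, and they lower it at rate at least $(D-1)L_{abe}$. Mergers raise it at rate at most $L_{ab}L_e+L_{ae}L_b+L_{be}L_a$. Stationarity and (3.5) give
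$$\mathbb E[L_{abe}]\le\frac{C\log R}{1+D}\left(\frac1{\langle ab\rangle}+\frac1{\langle ae\rangle}+\frac1{\langle be\rangle}\right)\le\frac{C\log R}{\langle ab\rangle}\left(\frac1{\langle ae\rangle}+\frac1{\langle be\rangle}\right).$$
For $D\le1$, the same bound follows from Lemma 2.1(a).

The inner sum in (3.4) thus has mean at most $C\log^2R$. Moreover,
$$\sum_{a,b}\int_0^Tg_t(a,b)\,dt\le CT\sum_{a,b}\langle ab\rangle^{-1}\le CR\log^2R.$$
Substituting in (3.1) proves part (a).

(b) Let $k(\ell)$ be the equilibrium mean, so that $k(\ell)\le1+\ell$. The blocks of the trace on $[0,\ell)$ satisfy $K(\ell)\sum|A|^2\ge\ell^2$. The two-locus probability gives $\mathbb E[\sum|A|^2]\le2\ell\log(1+\ell)$. By Jensen's inequality,
$$(3.6)\qquad k(\ell)\ge\frac{\ell}{2\log(1+\ell)}.$$

Define $q(\ell)>0$ by $\frac12q^2+\ell q=2\int_0^\ell k$. By (1.1),
$$(q-k)(2\ell+q+k)=\operatorname{Var}K(\ell)-k.$$
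Part (a) then gives $q-k=O(\log^4\ell)$. Differentiating the definition of $q$ gives $(q+\ell)q'=2k-q$ almost everywhere. Using (3.6), we find
$$\left(\frac\ell q-\log q\right)'=\frac{2(q-k)}{q^2}=O\left(\frac{\log^6\ell}{\ell^2}\right).$$
Hence $\ell/q-\log q=c+O(\ell^{-1}\log^6\ell)$ for some constant $c$. It follows that $q\sim\ell/\log\ell$, and then that $q(\log q+c)=\ell+O(\log^5\ell)$. Replacing $q$ by $k$ changes the left side by $O(\log^5\ell)$.

(c) By (b), $R/k(R)=\log R-\log\log R+c+o(1)$. By (a), $\|K/k(R)-1\|=O(R^{-1/2}\log^3R)$. Both claims follow. □

**4. From short intervals to long ones.** The operator $\mathcal A$ is bounded on the bounded Borel functions on $(0,R]$, and it generates uniform fragmentation. Thus $P_rf(\ell):=e^{r\mathcal A}f(\ell)$ is the expected sum of $f$ over the lengths of the pieces into which a Poisson process of rate $r$ cuts $[0,\ell)$. Explicitly,
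$$(4.1)\qquad P_rf(\ell)=e^{-r\ell}f(\ell)+\int_0^\ell\bigl(2r+r^2(\ell-x)\bigr)e^{-rx}f(x)\,dx.$$
In particular, $P_r1=1+r\ell$, $P_r\ell=\ell$ and $P_r\ell^2\le\min\{\ell^2,2\ell/r\}$.

We will use a comparison principle. Suppose that $f_r(\ell)$ and $q_r(\ell)$ are bounded and measurable, that $f$ is absolutely continuous in $r$, and that $\partial_rf\le\mathcal Af+\gamma f+q$ for each $\ell$ and almost every $r$, where $\gamma\ge0$. Then
$$(4.2)\qquad f_s\le e^{\gamma s}P_sf_0+\int_0^se^{\gamma(s-r)}P_{s-r}q_r\,dr.$$
Indeed, $\mathcal A+R$ is a positive operator, so we may multiply by $e^{Rr}$ and iterate the resulting integral inequality. To differentiate maxima of two functions, we also use that $\mathcal Af(\ell)\le\mathcal Ag(\ell)$ whenever $f\le g$ with equality at $\ell$.

For $b>0$, let $u_b(\ell)\ge b$ be the solution of $u\log(u/b)=\ell$. Then $u_b(\ell)\sim\ell/\log(\ell/b)$ as $\ell/b\to\infty$. Since $u_b'=u_b/(u_b+\ell)$, differentiation shows that
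$$(4.3)\qquad \mathcal Au_b=\tfrac12(u_b^2-b^2).$$

LEMMA 4.1. *As $R(t\wedge1)\to\infty$,*
$$w_t(R)\le(1+o(1))\frac{R}{\log(R(t\wedge1))},$$
*uniformly in $n$, $t$, the marker set and the choice of count.*

PROOF. Fix $\varepsilon>0$ and put $B=5/\varepsilon$. For $0<r\le1$, let $g_r=u_{B/r}$. Since $rg\ge B$ and $\ell=g\log(rg/B)$, we have
$$\partial_rg=-\frac{g^2}{r(g+\ell)}\ge-\frac{g^2}B,\qquad \ell\le\frac{g^2}B,\qquad g\le\frac{g^2}B.$$
By (4.3), the function $W=(1+\varepsilon)g$ satisfies
$$\partial_rW-\mathcal AW+\tfrac12W^2-\tfrac12\ell-\tfrac34W\ge(1+\varepsilon)g^2\left(\frac\varepsilon2-\frac9{4B}\right)\ge0.$$

Put $\tau=t\wedge1$ and $f_r=(w_{t-\tau+r}-W_r)_+$. This function vanishes for small $r$, because $W_r\ge B/r$. By (2.2), it satisfies $\partial_rf\le\mathcal Af+\frac34f$. Hence $f=0$ by (4.2), and
$$w_t(R)\le(1+\varepsilon)u_{B/\tau}(R).$$
Let $R\tau\to\infty$ and then $\varepsilon\to0$. □

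The next result turns a law of large numbers for intervals of length of order $1/s$ into one for the whole chromosome, a time $s$ later.

PROPOSITION 4.1. *Consider a sequence of the counts of Section 2, along which $n$, $R$, $t$ and the marker set may vary. Let $y>0$ and $0<s\le t$ also vary, in such a way that*
$$Rs\to\infty,\qquad s/y\to0,\qquad y\log(Rs)=O(1).$$
*Suppose that, for each fixed $z>0$,*
$$(4.4)\qquad (s/y)\,K_{t-s}(z/s)\to z\quad\text{in }L^2.$$
*Then*
$$\frac{K_t(R)}R\left(\frac1y+\log(Rs)\right)\to1\quad\text{in }L^2.$$

PROOF. The assumptions imply that $y\to0$ and $s\to0$. Put $b=(y/s)e^{-1/y}$ and $u=u_b$. Then $u(z/s)=(y/s)v(z)$, where
$$v(1+y\log v)=z.$$
We have $v(z)\le1+z$, and $v(z)\to z$ for fixed $z$. Also $1\le v(Rs)\le Rs$, so $1+y\log v(Rs)$ lies between $1$ and a constant. Thus $\log v(Rs)=\log(Rs)+O(1)$, and
$$(4.5)\qquad u(R)\sim\frac R{1/y+\log(Rs)}.$$
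This quantity is of order $yR$.

Measure time $r\in[0,s]$ from $t-s$, and put $V=\max\{w,u\}$. By (2.2) and (4.3),
$$\partial_rV\le\mathcal AV-\tfrac12V^2+\tfrac12\ell+\tfrac34V+\tfrac12b^2.$$
By (2.1) and (4.3),
$$\partial_rk\ge\mathcal Ak-\tfrac12V^2,\qquad \partial_ru=0\ge\mathcal Au-\tfrac12V^2.$$
The quadratic terms therefore cancel for $\Psi:=(V-u)+(V-k)$. Using $V\le\Psi+u$ and $u\le y/s+y\ell$, we obtain
$$\partial_r\Psi\le\mathcal A\Psi+\tfrac32\Psi+\ell+\tfrac32(y/s+y\ell)+b^2.$$
By (4.2),
$$\Psi_s(R)\le C\bigl(P_s\Psi_0(R)+sR+(y+sb^2)(1+sR)\bigr)=CP_s\Psi_0(R)+o(yR).$$

At time $t-s$ we have $\Psi_0(\ell)\le3\|K_{t-s}(\ell)-u(\ell)\|$. By (4.4), $(s/y)\Psi_0(z/s)\to0$ for each $z$. By subadditivity and (4.4) with $z=1$, this function of $z$ is eventually bounded by $C(1+z)$. Formula (4.1) and dominated convergence now give $P_s\Psi_0(R)=o(yR)$.

Hence $\Psi_s(R)=o(yR)$. Since $k\le w\le V$ and $u\le V$, both the mean and the $L^2$ norm of $K_t(R)$ equal $u(R)+o(yR)$. With (4.5), this proves the claim. □

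REMARK 4.1. To check (4.4), it suffices to find a variable $Z\ge K_{t-s}(z/s)$ such that $(s/y)Z\to z$ in $L^2$ and $(s/y)\mathbb E[Z-K_{t-s}(z/s)]\to0$. The first condition bounds the norm from above, and the second then bounds the mean from below.

**5. Proof of Theorem 1.2.** We use the plain count. Take any sequence of parameters with $\Lambda:=\log(R(t\wedge1))\to\infty$. By passing to subsequences, we may assume that one of the following three cases holds.

*Case 1: $nt\Lambda$ is bounded.* Then $t\to0$. Put $y=nt$ and $s=t/\Lambda$, so that $s/y\to0$ and $\log(Rs)\sim\Lambda$. By Proposition 4.1, it is enough to check (4.4).

For each label $j$, consider the cuts at points $x\in[0,\ell)$ of the block containing $(j,x)$. They occur at the times of a Poisson process of rate $\ell$, and they divide $\{j\}\times[0,\ell)$ into pieces that each lie in one block. Let $Z_r$ be the total number of pieces over all labels at time $r$. Then $K_r(\ell)\le Z_r$, and Minkowski's inequality gives
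$$\|Z_r-n(1+r\ell)\|\le n\sqrt{r\ell}.$$
In particular, $w_r(\ell)\le2n(1+t\ell)$ for all $\ell$ and all $r\le t$.

Now take $\ell=z/s$, so that $t\ell=z\Lambda$. Since $y/s=n\Lambda$, we have $(s/y)Z_{t-s}\to z$ in $L^2$. Apply (4.2) to $-k$, using (2.1) and $P_{t-s}k_0(\ell)=\mathbb E[Z_{t-s}]$. This gives
$$\mathbb E[Z_{t-s}-K_{t-s}(\ell)]\le Cn^2\int_0^t\bigl(1+r\ell+t^2\min\{\ell^2,2\ell/r\}\bigr)\,dr=O(n^2t\Lambda\log\Lambda).$$
The right side is $O(n\log\Lambda)=o(y/s)$, so Remark 4.1 applies.

In the other two cases $nt\Lambda\to\infty$. By Lemma 4.1, it is then enough to show that, for each fixed $\lambda>0$,
$$(5.1)\qquad \liminf k_t(R)\Lambda/R\ge\lambda/(1+\lambda).$$

*Case 2: $nt\Lambda\to\infty$ and $t\Lambda$ is bounded.* Keep only the first $\lceil\lambda/(t\Lambda)\rceil$ labels. This can only lower the count, and Case 1 gives (5.1).

*Case 3: $t\Lambda\to\infty$.* Here $\Lambda\sim\log R$. Keep one label, and take as markers a uniformly shifted lattice of spacing $h=\Lambda/\lambda$. Put $y=1/h$ and $s=\Lambda^{-2}$, so that $s\le t/2$ eventually.

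Let $Z=y\ell+O(1)$ be the number of markers in $[0,\ell)$, where $\ell=z/s$. The difference $Z-K_{t-s}(\ell)$ is at most the number of pairs of markers that share a block. By Lemma 2.1(b), its mean is at most
$$(y\ell+1)\sum_{1\le j\le\ell/h}\left(e^{-jht/2}+\frac1{jh}\right)=o(y\ell),$$
because $ht\to\infty$ and $\log\ell=o(h)$. Remark 4.1 and Proposition 4.1 give (5.1). □

**6. The size of the ancestral recombination graph.** In this section we use the reduced count. When $X=\mathbb R$, the variable $K_t:=K_t(R)$ is the number of lineages in Hudson's algorithm. Put
$$\kappa:=R/\log R,\qquad \tau:=\log\log R.$$
We show that $K_t$ stays close to $\kappa$ until about time $\tau$, and that little happens afterward.

LEMMA 6.1. *Let $Z_t$ be the sum of the counts $K_t(a)$ over the cells of $[0,\ell)$, where $\ell\ge2$ and the marker set is arbitrary. Suppose either that $t_0=1$, or that $t_0=0$ and $n=2$. Then, for $t\ge t_0$,*
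$$\bigl\|Z_t-\mathbb E[Z_t\mid\mathcal F_{t_0}]\bigr\|^2\le C(1+t)\ell^{3/2}.$$

PROOF. By consistency, the martingale $M^a_r=\mathbb E[K_t(a)\mid\mathcal F_r]$ is a function of $r$, $X$ and the trace of $\Pi_r$ on cell $a$. By Lemma 2.1(a), it satisfies $0\le M^a_r\le CN_r(a)$, and each moment of $N_r(a)$ is bounded for $r\ge t_0$.

Suppose that cells $a$ and $b$ are separated by a gap $d\ge1$, and put $L_r=L_r(a,b)$. The two traces change together only when two blocks merge that each meet both cells. The covariance of the increments of $M^a$ and $M^b$ over $[t_0,t]$ is therefore at most
$$C\int_{t_0}^t\mathbb E[L_r^2N_r(a)N_r(b)]\,dr\le C\int_{t_0}^t\mathbb E[L_r]^{1/2}\,dr\le C(1+t)d^{-1/2}.$$
Here we used $L_r\le N_r(a)$, the Cauchy–Schwarz inequality and Lemma 2.1(b). Equal or adjacent cells contribute at most $C$ per pair. Summing over $a$ and $b$ completes the proof. □

LEMMA 6.2. *Fix $\delta\in(0,1)$. The following hold uniformly in $n\ge2$ as $R\to\infty$.*

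(a) *$K_t/\kappa\to1$ in $L^2$, uniformly for $1\le t\le(1-\delta)\tau$.*

(b) *$\int_{(1+\delta)\tau}^\infty\mathbb E[K_t^2]\,dt=O(\kappa^2)$ and $\int_1^\infty\mathbb E[K_t]\,dt=O(R)$.*

PROOF. (a) By Lemma 4.1, we need only a lower bound on the mean. A locus that is unresolved for the first two labels is unresolved for the sample, so we may take $n=2$. Fix $\lambda>0$, take any sequence of times in the stated range, and put
$$y=\frac\lambda{\log R},\qquad s=\frac1{\log^8R},\qquad t'=t-s,\qquad h=\frac{2e^{-t'}}y\ge\frac2\lambda\log^\delta R.$$
Use a uniformly shifted lattice of spacing $h$ as the marker set. Let $\ell=z/s$, and let $Z=Z_{t'}$ be as in Lemma 6.1.

Each marker is unresolved with probability $e^{-t'}$, and it then contributes $2$ to $Z$. Hence $\mathbb E[Z\mid\mathcal F_0]=y\ell+O(1)$. Since $(s/y)^2(1+t)\ell^{3/2}\to0$, Lemma 6.1 gives $(s/y)Z\to z$ in $L^2$.

For loci $x$ and $x'$ at distance $d\ge2$, let $L$ count the blocks that meet both. The rates in Lemma 2.1(b) give
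$$\mathbb E[L_{t'};\ x\text{ unresolved at }t']\le2e^{-dt'}+4\int_0^{t'}e^{-d(t'-r)}e^{-r}\,dr\le\frac{Ce^{-t'}}d,$$
because $t'\ge1/2$. Summing over pairs of markers,
$$\mathbb E[Z-K_{t'}(\ell)]\le C(y\ell+1)\frac{\log\ell}h=o(y\ell).$$
By Proposition 4.1, the mean count of the whole chromosome with these markers is asymptotic to $\kappa\lambda/(1+\lambda)$. Now let $\lambda\to\infty$.

(b) Let $X=\mathbb R$ and $t\ge2$. At time $1$, enlarge each block of the trace on cell $a$ to a full copy of the cell with its own label. By consistency, the original trace can be recovered from the enlarged process. A locus that is resolved for the new labels is resolved for the old ones. Applying Lemma 2.1(c) to each pair of new labels gives
$$\mathbb P\{K_t(a)>0\mid\mathcal F_1\}\le CN_1(a)^2\,te^{-t}.$$
Hölder's inequality and Lemma 2.1(a) now yield
$$\mathbb E[K_t(a)\mid\mathcal F_1]\le C_\delta N_1(a)^2e^{-t/(1+\delta)},\qquad \|K_t(a)\|\le Ce^{-t/4}.$$
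Sum these bounds over cells, and combine the first with Lemma 6.1. We obtain
$$\mathbb E[K_t^2]\le C_\delta R^2e^{-2t/(1+\delta)}+CtR^{3/2},\qquad \mathbb E[K_t^2]\le CR^2e^{-t/2}.$$
Integrating the first bound from $(1+\delta)\tau$ to $4\log R$, and the second from there on, proves the first claim. The second bound and (2.3) prove the other claim. □

PROOF OF THEOREM 1.3. Put $t_1=R^{-1/2}$. By Lemma 4.1, $\mathbb E[K_t^2]\le C\kappa^2$ for $t\ge t_1$ and large $R$. Use this bound on $[t_1,1]$ and on $[(1-\delta)\tau,(1+\delta)\tau]$, use Lemma 6.2 elsewhere, and let $\delta\to0$. We find that, uniformly in $n$,
$$(6.1)\qquad \frac1{\kappa^2\tau}\int_{t_1}^\infty K_t(K_t-1)\,dt\to1\quad\text{in }L^1.$$

Let $M$ and $S$ be the numbers of mergers and cuts in the algorithm, and let $D$ count the mergers after which the merged block is deleted entirely. Let $M'$, $S'$ and $D'$ count those after time $t_1$. The compensator of $M'$ is half the integral in (6.1), and the compensated count has second moment $O(\kappa^2\tau)$. Hence $2M'/(\kappa^2\tau)\to1$ in $L^1$.

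The algorithm ends with no blocks, so $M+D=n+S$ and $M'+D'=K_{t_1}+S'$. Therefore
$$H=M+S=n+2M'+\bigl(2(S-S')+2D'-D-2K_{t_1}\bigr).$$
Cuts occur at rate at most $RK_t$, and deletions at rate at most $K_t/2$. By (2.3) and Lemma 6.2(b), the bracket has $L^1$ norm $O(R^{3/2}+R\log n)$. Considering $n\le R^2$ and $n>R^2$ separately shows that this is $o(n+\kappa^2\tau)$, uniformly in $n$. □

**7. The material carried by a typical ancestor.** We finish by applying Proposition 4.1 to marker sets that test the size and extent of the blocks.

PROOF OF THEOREM 1.4. We use the plain count in equilibrium. Fix $x,p\in(0,1)$ and $\lambda>0$, and put $d=R^x$.

First let the markers form a Poisson process of rate $y=\lambda/\log R$, and put $s=\log^{-2}R$. For $\ell=z/s$, the number of markers in $[0,\ell)$ is Poisson with mean $y\ell\to\infty$. The mean number of pairs that share a block is at most $y^2\ell\log(1+\ell)=o(y\ell)$. Remark 4.1 and Proposition 4.1, with $d$ in place of $R$, give
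$$(7.1)\qquad K(d)\,\frac{\log R}d\to\frac\lambda{1+\lambda x}\quad\text{in }L^2.$$
If all loci are markers, the corresponding limit is $1/x$ by Theorem 1.1.

Next divide the line into windows of length $d$, with a uniform shift. Enlarge the Poisson marker set by including each whole window independently with probability $p$. Now put
$$Y=\frac px+\frac{(1-p)\lambda}{1+\lambda x},\qquad y=\frac Y{\log R},\qquad s=\frac1{d\log R}.$$
For $\ell=z/s$, the interval $[0,\ell)$ meets $z\log R+O(1)$ windows. Let $Z$ be the sum of the counts over its intersections with these windows. By (7.1), Minkowski's inequality and the law of large numbers for the window types, $(s/y)Z\to z$ in $L^2$.

A block that is counted in $j$ windows contributes $(j-1)_+$ to $Z-K(\ell)$. This difference is therefore largest when all loci are markers. With $k$ as in Section 3, its mean is at most
$$(\ell/d+2)k(d)-k(\ell)=o(\ell/\log R),$$
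by Theorem 1.1 and the relation $\log\ell\sim\log d$. Proposition 4.1 applies once more and gives
$$\mathbb E[K(R)]\,\frac{\log R}R\to\frac1{1/Y+1-x}.$$

Let $W$ be the number of windows that a block $A$ meets. Given the partition and the shift, the block contains no marker with probability $(1-p)^We^{-\lambda|A|/\log R}$. The total number of blocks is asymptotic to $R/\log R$ in $L^1$. For a uniformly chosen block we conclude that
$$\mathbb E\bigl[(1-p)^We^{-\lambda|A|/\log R}\bigr]\to1-\frac1{1/Y+1-x}=\frac{x\zeta}{1-(1-x)\zeta},\qquad \zeta:=\frac{1-p}{1+\lambda x}.$$
The limit is the joint transform of a geometric variable with success probability $x$ and the sum of that many independent exponential variables of mean $x$. In particular,
$$\mathbb E\bigl[e^{-\lambda|A|/\log R};\ W=1\bigr]\to\frac x{1+\lambda x}.$$

The event $W=1$ forces $\operatorname{diam}A\le R^x$. Conversely, given $A$, it has probability at least $1-R^{-x}\operatorname{diam}A$. The limit is continuous in $x$, so
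$$\mathbb E\bigl[e^{-\lambda|A|/\log R};\ \operatorname{diam}A\le R^x\bigr]\to\frac x{1+\lambda x}=\int_0^x\frac{du}{(1+\lambda u)^2}=\mathbb E\bigl[e^{-\lambda UG};\ U\le x\bigr].$$
This holds for all $x\in(0,1)$ and $\lambda>0$, which proves the theorem. □
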